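\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{One Spare Seat Suffices for Envy-Free Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over assignments is \emph{decomposition envy-free} (Dec-EF) if no agent envies any given other agent more than half of the time. Kawase, Suksompong, Sumita and Yokoi asked whether every assignment matrix that is envy-free under stochastic dominance (SD-EF) is generated by such a lottery. Li, He and Li proved this for four agents and conjectured it in general. We prove that it holds in full generality once each object has \emph{one spare seat}. The numbers of agents and objects, the capacities and the preferences, which may have ties, are all arbitrary. Every agent keeps exactly the prescribed probabilities. The lottery is the one of maximum entropy and does not depend on the preferences, and an explicit Dec-EF lottery can be found in expected polynomial time. The spare seat cannot be dispensed with, however large the capacities are. The proof uses stable polynomials to show that one expected vacancy per object makes any two agents nearly independent, with an error no larger than the margin that stochastic dominance provides. For hard capacities we show that, with $m$ objects of capacity at least $q_{\min}$, mixing in the uniform lottery with weight $O(\log m/q_{\min})$ gives every SD-EF matrix a Dec-EF decomposition. We also show that Dec-EF is compatible with ordinal efficiency for every strict profile.
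\end{abstract}

\section{Introduction}

Mechanisms for allocating school seats or housing, such as the probabilistic serial rule (PS)~\cite{BM01}, return a matrix $P$ of assignment probabilities. The designer must then pick a lottery over assignments that has these marginals, called a \emph{decomposition} of $P$. The usual fairness requirement, envy-freeness under stochastic dominance (SD-EF), does not constrain this choice. With a poor choice, an agent may envy the same rival in almost every draw although the matrix is SD-EF.

Kawase, Suksompong, Sumita and Yokoi~\cite{KSSY26} therefore introduced \emph{decomposition envy-freeness} (Dec-EF), which caps every pairwise envy probability at $1/2$. They asked whether every SD-EF matrix, or at least every PS matrix, has a Dec-EF decomposition. They gave a positive answer for three agents and for two preference types. Li, He and Li~\cite{LHL26} added four agents, several cases with five or six agents, matrices with two distinct rows, and profiles in which all but two agents agree. They conjectured a positive answer in general. All of these results need either very few agents or very few kinds of agents.

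If the agents drew their objects independently, SD-EF would imply Dec-EF. But independent draws can overfill a school of capacity $q$ by an amount of order $\sqrt q$ with constant probability. Enforcing the capacities correlates the agents, and the correlations can concentrate envy. We ask how much room is needed to make them harmless. The answer is exactly one seat per object, in a market of any size.

\paragraph{Our contributions}
Table~\ref{tab:overview} compares our results with the earlier ones.
\begin{itemize}
\item Every SD-EF matrix has a Dec-EF decomposition into assignments that exceed each capacity by at most one (Theorem~\ref{thm:main}). The maximum-entropy decomposition works, although it fails for four agents when there are no spare seats~\cite{LHL26}. The matrix is unchanged, so its ex-ante efficiency and incentive properties are retained. The theorem also applies pair by pair to arbitrary matrices: the envy probability exceeds $1/2$ by less than the violation of stochastic dominance.
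\item One spare seat is optimal, for every value of the capacities (Proposition~\ref{prop:lower}). In particular, the conjecture of~\cite{LHL26} needs this relaxation.
\item If capacities are hard but large, a small change of the matrix can replace the spare seat (Theorem~\ref{thm:hard}). If SD-EF is not required, ordinal efficiency and Dec-EF can be achieved together with no relaxation (Proposition~\ref{prop:snake}).
\item A Dec-EF decomposition with one spare seat, exact marginals and polynomial support can be computed in expected polynomial time (Theorem~\ref{thm:alg}).
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Existence of Dec-EF decompositions of SD-EF matrices.}
\label{tab:overview}
\begin{tabular}{@{}llll@{}}
\toprule
class & capacities & exists & result\\
\midrule
$n\le3$, or two preference types & unit, hard & yes & \cite{KSSY26}\\
$n=4$, two distinct rows, or all agents but two alike & unit, hard & yes & \cite{LHL26}\\
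all & any, one spare seat & yes & Thm.~\ref{thm:main}\\
all & hard & not always & Prop.~\ref{prop:lower}\\
all, after a uniform admixture of $O(\log m/q_{\min})$ & large, hard & yes & Thm.~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is~\cite{LHL26}. Its authors analyse the maximum-entropy decomposition in cases where the joint law of two agents is a product measure with the diagonal removed, and they show that dominance then bounds envy by $1/2$. Lemma~\ref{lem:delete} extends their product-form lemma to the removal of arbitrary mass of small total weight. More broadly, Dec-EF is a best-of-both-worlds requirement in the spirit of~\cite{BCKM13,AFSV24}.

Small capacity violations are an established tool in market design. They are used for bundles~\cite{Bud11,NPV16}, for couples~\cite{NV18} and for overlapping constraints~\cite{AN20}. We use them to control the joint law of each pair of agents. Dependent rounding~\cite{GKPS06} controls correlations between edges at a common vertex, and rounding with near-independence guarantees is studied for knapsack constraints in~\cite{HPST17}.

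Maximum-entropy rounding of matchings was used for fair allocation by Asadpour and Saberi~\cite{AS10}. Computing such distributions through counting oracles follows Singh and Vishnoi~\cite{SV14}. The stability of matching polynomials goes back to Heilmann and Lieb~\cite{HL72}, and its link to negative dependence is developed in~\cite{BBL09}. Lemma~\ref{lem:stable} is a standard fact of this theory, which appears as monotonicity of the barrier function in~\cite{MSS15}. We include its short proof.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $O$ of $m$ objects. Object $a$ has a positive integer capacity $q_a$, and agent $i$ has a weak order $\succsim_i$ on $O$. An \emph{assignment matrix} is a matrix $P\in\mathbb R_{\ge0}^{N\times O}$ whose rows $P_i$ sum to one and whose column $a$ sums to at most $q_a$. An outside option is an object of capacity $n$. The model of~\cite{KSSY26,LHL26} is the case of $m=n$, unit capacities and strict preferences. We write $\one$ for the all-ones vector.

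\paragraph{SD-EF}
The \emph{dominance violation} of $i$ toward $j$ is
\[
\eta_{ij}(P)=\max_{a\in O}\ \sum_{b\succsim_i a}(P_{jb}-P_{ib}).
\]
It is non-negative, since a worst object $a$ gives the value $0$. The matrix $P$ is \emph{SD-EF} if all violations vanish. It is \emph{ordinally efficient} if no assignment matrix is weakly better for every agent, and strictly better for some agent, in the sense of stochastic dominance.

\paragraph{Decompositions and Dec-EF}
An \emph{assignment} is a map $\sigma:N\to O$, with loads $L_a(\sigma)=|\sigma^{-1}(a)|$. For a positive integer vector $c$, a \emph{$c$-decomposition} of $P$ is a distribution $\pi$ on assignments with $L(\sigma)\le c$ such that $\Pr_\pi[\sigma(i)=a]=P_{ia}$ for all $i,a$. By the Birkhoff--von Neumann theorem with capacities~\cite{BCKM13}, one exists, and can be found in polynomial time, whenever the column sums of $P$ are at most $c$. Hard capacities correspond to $c=q$, and one spare seat to $c=q+\one$. Put
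\[
e_{ij}(\pi)=\Pr_\pi[\sigma(j)\succ_i\sigma(i)].
\]
We call $\pi$ \emph{Dec-EF} if $e_{ij}(\pi)\le\frac12$ for all $i\ne j$.

\paragraph{Seat lotteries}
Give object $a$ a set of $c_a$ labelled seats. A \emph{seating} is an injective map from agents to seats. Given $W\in\mathbb R_{\ge0}^{N\times O}$, draw a seating with probability proportional to $\prod_iW_{i\sigma(i)}$, where $\sigma$ is the induced assignment. We always assume that some seating has positive weight. The law $\pi_W$ of $\sigma$ is a \emph{seat lottery}. The \emph{vacancy} of $a$ is $c_a-L_a(\sigma)$.

\begin{lemma}\label{lem:exist}
If $\sum_iP_{ia}<c_a$ for all $a$, then some seat lottery is a $c$-decomposition of $P$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of seatings that use only positive entries of $P$. It is non-empty because $P$ has a $c$-decomposition. Let $M$ be the matrix of marginals of the uniform distribution on $\Omega$. For small $\varepsilon>0$, the matrix $(P-\varepsilon M)/(1-\varepsilon)$ is non-negative, vanishes where $P$ does, has unit row sums, and has column sums at most $c$. Decomposing it shows that some distribution with support exactly $\Omega$ has marginals $P$.

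Maximize entropy over the distributions on $\Omega$ with marginals $P$. The maximizer has full support, since $-x\log x$ has infinite slope at $0$. By the Lagrange conditions, its logarithm has the form $\mathrm{const}+\sum_i\theta_{i\sigma(i)}$. Take $W_{ia}=\exp(\theta_{ia})$ where $P_{ia}>0$, and $W_{ia}=0$ elsewhere.
\end{proof}

We call the lottery in this proof the \emph{maximum-entropy $c$-decomposition} of $P$. It is determined by $P$ and $c$.

\section{Structural Results}

For probability vectors $X,Y$ on $O$, define
\[
S(X,Y)=\tfrac12\sum_a(X_a^2+Y_a^2)\ \ge\ \tfrac1m .
\]
This quantity plays two roles. We first show that dominance still bounds envy after \emph{any} mass of weight at most $S(X,Y)$ is deleted from the product of $X$ and $Y$. We then show that the joint law of two agents in a seat lottery arises from such a deletion, provided that every object has expected vacancy at least one.

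\begin{lemma}[Deleting mass from a product]\label{lem:delete}
Let $0\le R_{ab}\le X_aY_b$ and $r=\sum_{a,b}R_{ab}<1$. Suppose that $(\sigma(i),\sigma(j))$ has law $Q_{ab}=(X_aY_b-R_{ab})/(1-r)$, with marginals $P_i$ and $P_j$. If $r\le S(X,Y)$, then
\[
e_{ij}\ \le\ \frac12+\eta_{ij}(P)-\frac{S(X,Y)-r}{2}.
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_{ij}(P)$. Merging each indifference class of $\succsim_i$ into one object preserves $r$, $\eta$ and $e_{ij}$, and does not decrease $S$. So we may assume that $1\succ_i2\succ_i\dots\succ_im$. Put
\[
u=\tfrac12(X+Y),\qquad \psi_a=u_a+2\sum_{b<a}u_b,\qquad K_{ab}=\sgn(b-a)-(\psi_b-\psi_a).
\]
Since $e_{ij}=\sum_{b<a}Q_{ab}$, we have
\begin{equation}\label{eq:split}
1-2e_{ij}=\sum_aQ_{aa}+\sum_{a,b}Q_{ab}K_{ab}+\sum_{a,b}Q_{ab}(\psi_b-\psi_a).
\end{equation}
The first term satisfies
\begin{equation}\label{eq:one}
(1-r)\sum_aQ_{aa}=\sum_aX_aY_a-\sum_aR_{aa}.
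\end{equation}

\emph{The second term.} The identities $\sum_bu_b\sgn(b-a)=1-\psi_a$ and $\sum_bu_b\psi_b=1$ give $Ku=0$. As $K$ is antisymmetric, $X^\top KY=X^\top K(2u-X)=0$. For $a<b$, the difference $\psi_b-\psi_a$ lies between $u_a+u_b$ and $2-u_a-u_b$. Hence $|K_{ab}|\le1-u_a-u_b$ whenever $a\ne b$, and
\begin{equation}\label{eq:two}
(1-r)\sum_{a,b}Q_{ab}K_{ab}=-\sum_{a,b}R_{ab}K_{ab}\ \ge\ -\sum_{a\ne b}(1-u_a-u_b)R_{ab}.
\end{equation}

\emph{The third term.} Let $\delta_a=\sum_{b\le a}(P_{ib}-P_{jb})$, so that $\delta_0=\delta_m=0$ and $\delta_a\ge-\eta$. Summation by parts, with $\psi_{a+1}-\psi_a=u_a+u_{a+1}$, gives
\[
\sum_{a,b}Q_{ab}(\psi_b-\psi_a)=\sum_au_a(\delta_a+\delta_{a-1})\ \ge\ \sum_au_a|P_{ia}-P_{ja}|-2\eta .
\]
The inequality uses $x+y=|x-y|+2\min(x,y)$. Moreover,
$(1-r)(P_{ia}-P_{ja})=X_a-Y_a-\sum_{b\ne a}(R_{ab}-R_{ba})$. Therefore
\begin{equation}\label{eq:three}
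(1-r)\Big(2\eta+\sum_{a,b}Q_{ab}(\psi_b-\psi_a)\Big)\ \ge\ \sum_au_a|X_a-Y_a|-\sum_{a\ne b}(u_a+u_b)R_{ab}.
\end{equation}

In the sum of \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}, every entry of $R$ has coefficient exactly $-1$. By \eqref{eq:split},
\[
(1-r)(1-2e_{ij}+2\eta)\ \ge\ \sum_a\Big(X_aY_a+\tfrac12|X_a^2-Y_a^2|\Big)-r\ \ge\ S(X,Y)-r,
\]
where the last step uses $X_aY_a\ge\min(X_a,Y_a)^2$. The right-hand side is non-negative and $0<1-r\le1$, so the claim follows.
\end{proof}

Now fix a seat lottery $\pi_W$. For $A\subseteq N$, define a polynomial in the variables $z=(z_a)_{a\in O}$ by
\[
g_A=\Big(\prod_{k\in A}D_k\Big)\prod_az_a^{c_a},\qquad\text{where } D_k=\sum_aW_{ka}\,\partial_a .
\]
Applying $D_k$ places agent $k$ in one of the vacant seats. Thus $g_A$ is the weighted sum, over the seatings of $A$, of the monomials that record the vacancies. It is homogeneous, has non-negative coefficients, and is non-zero because $g_N$ is. When only the agents of $A$ take part, the expected vacancy of $a$ is
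\[
f^A_a=\partial_a\log g_A(\one).
\]

\begin{lemma}[Negative dependence of vacancies]\label{lem:stable}
At every point with positive real coordinates, $\partial_a\partial_b\log g_A\le0$ for all $a,b\in O$, including $a=b$.
\end{lemma}
\begin{proof}
Let $\mathbb H$ be the open upper half-plane, and call a polynomial \emph{stable} if it has no zero in $\mathbb H^m$. Let $g$ be stable and $z\in\mathbb H^m$. Factoring $g$ in the variable $z_a$ gives $\partial_ag/g=\sum_\rho1/(z_a-\rho)$ with roots $\rho\notin\mathbb H$. Hence $\operatorname{Im}(\partial_ag/g)\le0$ on $\mathbb H^m$.

It follows that $D_kg/g$ is holomorphic on $\mathbb H^m$ with non-positive imaginary part. By the open mapping theorem it vanishes either everywhere or nowhere. So $D_kg$ is zero or stable. The monomial $g_\emptyset$ is stable, and by induction so is every $g_A$.

Finally, let $x$ be a positive real point and $h=\partial_ag_A/g_A$. Add $\mathrm i\varepsilon$, for small $\varepsilon>0$, to coordinate $b$ of $x$. At the resulting point, $\operatorname{Im}h\le0$ by continuity, while $\operatorname{Im}h=\varepsilon\,\partial_bh(x)+O(\varepsilon^2)$. Thus $\partial_bh(x)\le0$.
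\end{proof}

\begin{lemma}[The law of a pair]\label{lem:pair}
Suppose that every object has expected vacancy at least $\varphi>0$ under $\pi_W$, and let $i\ne j$. Then the law of $(\sigma(i),\sigma(j))$ has the form $(X_aY_b-R_{ab})/(1-r)$, where $X,Y$ are probability vectors, $0\le R_{ab}\le X_aY_b$, $r=\sum_{a,b}R_{ab}<1$, and
\[
\varphi\,(r+r^2)\ \le\ S(X,Y).
\]
If $W_j=\one$, then moreover $r=1/(d+2)$, where $d=\sum_ac_a-n$ is the number of vacant seats.
\end{lemma}
\begin{proof}
\emph{Adding an agent.} Put $H^A_{ab}=-\partial_a\partial_b\log g_A(\one)$, which is non-negative by Lemma~\ref{lem:stable}. For $k\notin A$ we have $g_{A\cup\{k\}}=g_A\sum_bW_{kb}\,\partial_b\log g_A$. Logarithmic differentiation gives
\begin{equation}\label{eq:add}
f_a^{A\cup\{k\}}=f_a^A-\frac{\sum_bH^A_{ab}W_{kb}}{\sum_bf^A_bW_{kb}}\ \le\ f_a^A .
\end{equation}
In particular $f^A_a\ge f^N_a\ge\varphi$ for all $A$ and $a$.

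\emph{The joint law.} From now on let $A=N\setminus\{i,j\}$, and drop it from the notation. Define probability vectors $X,Y$ and a symmetric non-negative matrix $G$ by
\[
X_a\propto W_{ia}f_a,\qquad Y_a\propto W_{ja}f_a,\qquad G_{ab}=\frac{H_{ab}}{f_af_b}.
\]
Since $\partial_a\partial_bg(\one)=g(\one)(f_af_b-H_{ab})$, we have, also for $a=b$,
\[
\Pr[\sigma(i)=a,\ \sigma(j)=b]\ \propto\ W_{ia}W_{jb}\,\partial_a\partial_bg(\one)\ \propto\ X_aY_b(1-G_{ab}).
\]
This is the required form, with $R_{ab}=G_{ab}X_aY_b$ and $r=X^\top GY$.

\emph{The deleted mass.} The function $\partial_a\log g$ is homogeneous of degree $-1$. Euler's identity gives $\sum_bH_{ab}=f_a$, that is,
\begin{equation}\label{eq:euler}
\sum_bG_{ab}f_b=1\qquad\text{for all }a.
\end{equation}
Multiply the inequality $X_aY_b\le\frac12(X_a^2f_b/f_a+Y_b^2f_a/f_b)$ by $G_{ab}$ and sum over $a,b$. By \eqref{eq:euler},
\[
r\ \le\ \frac12\sum_a\frac{X_a^2+Y_a^2}{f_a}.
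\]
Equation \eqref{eq:add}, with $k=j$ and with $k=i$, shows that $f_a(1-(GY)_a)\ge\varphi$ and $f_a(1-(GX)_a)\ge\varphi$. Hence
\begin{equation}\label{eq:mass}
\varphi r\ \le\ S(X,Y)-\frac12\sum_aX_a^2(GY)_a-\frac12\sum_aY_a^2(GX)_a .
\end{equation}
By \eqref{eq:euler} and symmetry, $\varphi\sum_a(GY)_a\le\sum_af_a(GY)_a=1$. The Cauchy--Schwarz inequality then gives
\[
\varphi r^2=\varphi\Big(\sum_aX_a(GY)_a\Big)^2\le\sum_aX_a^2(GY)_a .
\]
The same holds with $X$ and $Y$ exchanged. Substituting into \eqref{eq:mass} proves $\varphi(r+r^2)\le S(X,Y)$.

If $W_j=\one$, then $Y=f/(d+2)$, because $\sum_af_a=d+2$. By \eqref{eq:euler}, $GY=\one/(d+2)$, and so $r=1/(d+2)$.
\end{proof}

\begin{proposition}[Vacancies bound envy]\label{prop:bound}
Let $\pi$ be a seat lottery with marginals $P$, and let $i\ne j$.
\begin{enumerate}
\item[(a)] If all expected vacancies are at least $1-\beta$, where $0\le\beta\le\frac1{8m^2}$, then
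$e_{ij}(\pi)\le\frac12+\eta_{ij}(P)-\frac1{8m^2}+\beta$.
\item[(b)] If all expected vacancies are at least $2$, then $e_{ij}(\pi)\le\frac12+\eta_{ij}(P)-\frac1{4m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $r$ and $S=S(X,Y)\ge\frac1m$ from Lemma~\ref{lem:pair}. In case (a), both $S-r\ge r^2-2\beta$ and $S-r\ge\frac1m-r$ hold. Using the first bound if $r\ge\frac1{2m}$ and the second otherwise, we get $S-r\ge\frac1{4m^2}-2\beta\ge0$. In case (b), $r\le S/2$, so $S-r\ge\frac1{2m}$. In both cases Lemma~\ref{lem:delete} completes the proof.
\end{proof}

\section{One Spare Seat}

\subsection{One Seat Suffices}

\begin{theorem}\label{thm:main}
Let $P$ be any assignment matrix, and let $\pi$ be its maximum-entropy $(q+\one)$-decomposition. For every preference profile and all $i\ne j$,
\[
e_{ij}(\pi)\ \le\ \frac12+\eta_{ij}(P)-\frac1{8m^2}.
\]
In particular, $\pi$ is Dec-EF for every profile for which $P$ is SD-EF. Each object exceeds its capacity with probability at most $1/\mathrm e$.
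\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exist} with $c=q+\one$, the decomposition exists and is a seat lottery. The expected vacancy of $a$ is $q_a+1-\sum_iP_{ia}\ge1$. Proposition~\ref{prop:bound}(a) with $\beta=0$ gives the envy bound.

For the last claim, let $F$ be the vacancy of $a$ and $h(t)=\mathbb E[t^F]$. Up to a constant factor, $h$ is $g_N$ with $z_a=t$ and all other variables equal to $1$. So $\log h$ is concave on $(0,1]$ by Lemma~\ref{lem:stable}. At $t=1$ it has value $0$ and slope $\mathbb E[F]\ge1$. Hence $\log h(t)\le t-1$, and $\Pr[F=0]=h(0)\le1/\mathrm e$.
\end{proof}

For strict preferences, the PS matrix is SD-EF and ordinally efficient~\cite{BM01,BCKM13}. This gives the following consequence.

\begin{corollary}
For every strict profile and all capacities $q$, there is an SD-EF and ordinally efficient matrix with a Dec-EF $(q+\one)$-decomposition, namely the PS matrix.
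\end{corollary}

When there is an outside option and all capacities are at least two, the spare seats can be taken from the existing supply. Running PS with capacities $q-\one$ and applying Theorem~\ref{thm:main} gives an SD-EF and Dec-EF lottery that never exceeds $q$.

\subsection{One Seat Is Needed}

Without vacancies, the marginals alone can force many agents to share a random bit. The next construction chooses the preferences so that this bit raises their average envy.

\begin{proposition}\label{prop:lower}
For every integer $\kappa\ge1$, there is an instance with strict preferences, all capacities equal to $\kappa$ and $n=\kappa m$, together with an SD-EF matrix, such that every $q$-decomposition has $e_{ij}\ge\frac{17}{32}$ for some pair $i\neq j$.
\end{proposition}
\begin{proof}
\emph{The matrix.} There are $\ell=1000$ \emph{special} agents, indexed cyclically. Special agent $i$ receives each of her own eight objects $o_{i,1},\dots,o_{i,8}$ with probability $\frac18$. Block $C_i$ consists of the eight \emph{shared} objects $o_{i,1},\dots,o_{i,4},o_{i+1,5},\dots,o_{i+1,8}$ and of $56$ \emph{private} objects. It has $64\kappa-1$ further agents, its \emph{residents}. A resident receives each private object of her block with probability $\kappa/(64\kappa-1)$, and each shared one with probability $(\kappa-\frac18)/(64\kappa-1)$. All rows sum to $1$ and all columns to $\kappa$.

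Consider an assignment in the support of a $q$-decomposition, and let special agent $i$ receive $o_{i,x_i}$. Every seat is filled, so exactly one special agent sits in $C_i$. Thus $x_i\le4$ if and only if $x_{i+1}\le4$. Consequently
\begin{equation}\label{eq:bit}
x\in\{1,2,3,4\}^\ell\cup\{5,6,7,8\}^\ell .
\end{equation}

\emph{The preferences.} For each ordered pair of distinct special agents, choose a permutation $\phi_{ij}$ of $\{1,\dots,8\}$ that maps $\{1,2,3,4\}$ onto $\{1,2,7,8\}$. Agent $i$ ranks the shared objects in eight consecutive tiers, followed by all private objects. Tier $t$ begins with $o_{i,t}$ and continues with the objects $o_{j,y}$ for which $j\ne i$ and $\phi_{ij}(y)=t$. A resident ranks the private objects of her block first, then its shared objects, then everything else. Unspecified comparisons are strict and arbitrary.

The matrix is SD-EF. Every prefix of a special agent's order contains at least as many of her own objects as of any other special agent's. Her top object has probability $\frac18$, which is at least a resident's total probability $(8\kappa-1)/(64\kappa-1)$ on shared objects. She reaches probability $1$ before the first private object. Residents of the same block have equal rows. A resident has probability above $\frac78$ on her block's private objects and $1$ on the whole block, whereas any agent who is not a resident of that block has $0$ and at most $\frac12$, respectively.

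\emph{The envy.} Choose the $\phi_{ij}$ independently and uniformly, and fix $x$ as in \eqref{eq:bit}. Agent $i$ envies $j$ exactly when $\phi_{ij}(x_j)<x_i$. These events are independent and have probability $h(x_i)$, where
\[
(h(1),\dots,h(8))=(0,\tfrac14,\tfrac12,\tfrac12,\tfrac12,\tfrac34,1,1).
\]
By Hoeffding's inequality~\cite{Hoe63}, the fraction of envious ordered pairs of special agents falls below $\frac1\ell\sum_ih(x_i)-\frac1{32}$ with probability at most $\exp(-\ell(\ell-1)/512)$. This is less than $1/(2\cdot4^\ell)$. So some choice of the $\phi_{ij}$ avoids this event for every $x$ in \eqref{eq:bit}. Fix such a choice. In any decomposition each $x_i$ is uniform, and $h$ has mean $\frac9{16}$. The average of $e_{ij}$ over the special pairs is therefore at least $\frac9{16}-\frac1{32}=\frac{17}{32}$.
\end{proof}

\section{Hard Capacities}

Suppose now that no capacity may be exceeded. By Proposition~\ref{prop:lower}, we must then have some freedom in choosing the matrix.

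\subsection{Perturbing the Matrix}

Assume that $\sum_aq_a=n$, so that every seat must be filled. Vacancies can still be created temporarily, by seating a few randomly chosen agents last. Let $U$ be the matrix all of whose rows equal $q/n$, and let $q_{\min}=\min_aq_a$.

\begin{theorem}\label{thm:hard}
Let $\sum_aq_a=n$, let $P$ be SD-EF, and let $64\ln(4m)/q_{\min}\le\varepsilon\le1$. Then $(1-\varepsilon)P+\varepsilon U$ is SD-EF and has a Dec-EF $q$-decomposition.
\end{theorem}
\begin{proof}
The mixture is SD-EF because $U$ has equal rows. The case $m=1$ is trivial, so let $m\ge2$. Then $q_{\min}\ge64\ln8$, and hence $n\ge128m$. Put
\[
k=\lceil16n\ln(4m)/q_{\min}\rceil,\qquad \varepsilon_0=\frac{k-1}{n-1}.
\]
We have $2\le k\le n/4+1$ and $\varepsilon_0\le\varepsilon$. A uniformly random seating is a Dec-EF $q$-decomposition of $U$. By mixing with it, it suffices to treat the weight $\varepsilon_0$.

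\emph{The lottery.} Choose a uniformly random set $T$ of $k$ agents, and let $v=\sum_{l\in T}P_l$. Call $T$ \emph{good} if $v_a\ge2$ for all $a$. Seat the agents outside $T$ by a $q$-decomposition of their rows of $P$, using the one of maximum entropy if $T$ is good. The vector of expected vacancies is then $v$. Give the $k$ vacant seats to $T$ by a uniformly random bijection. Agent $i$ has marginal
\[
\Big(1-\frac kn\Big)P_i+\frac1n\Big(P_i+(k-1)\frac{q-P_i}{n-1}\Big)=(1-\varepsilon_0)P_i+\varepsilon_0\frac qn ,
\]
as required. Each $v_a$ has mean $\mu_a=kq_a/n\ge16\ln(4m)$. The Chernoff bound $\Pr[v_a\le\mu_a/2]\le\exp(-\mu_a/8)$ holds for sampling without replacement~\cite{Hoe63}. So $T$ fails to be good with probability at most $\frac1{16m}$.

\emph{Envy for a good set.} Fix $i\ne j$. For probability vectors $p,p'$ let
\[
B(p,p')=\sum_{b\succ_ia}(p_ap'_b-p'_ap_b).
\]
If $i$ and $j$ draw independently from $p$ and $p'$, then $i$ envies $j$ with probability at most $\frac12+\frac12B(p,p')$. Condition on a good set $T$. There are three cases.
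\begin{itemize}
\item If $i,j\notin T$, the envy probability is at most $\frac12-\frac1{4m}$, by Proposition~\ref{prop:bound}(b).
\item If $i,j\in T$, it is at most $\frac12$, by symmetry.
\item Suppose that exactly one of $i,j$ lies in $T$. That agent and the agents outside $T$ follow a seat lottery in which she has weight vector $\one$ and $k-1$ seats are vacant. Its expected vacancies $(1-\frac1k)v_a$ are positive. By Lemma~\ref{lem:pair}, the law of the pair is within total variation distance $\frac1{k+1}$ of a product measure. It is therefore within $\frac3{k+1}$ of the product of its own marginals $p,p'$. The envy probability is at most $\frac12+\frac12B(p,p')+\frac3{k+1}$, where $(p,p')$ is $(P_i,v/k)$ or $(v/k,P_j)$.
\end{itemize}

\emph{Averaging.} These three bounds are non-negative for every $T$. So $e_{ij}$ is at most their average over all $T$, good or not, plus $\frac1{16m}$. The two subcases of the third case each have probability $w=\frac{k(n-k)}{n(n-1)}$. Let $V$ be the average of the rows other than $P_i$ and $P_j$. By bilinearity and antisymmetry, the conditional means of $B(p,p')$ in the two subcases add up to
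\[
\frac2k\,B(P_i,P_j)+\Big(1-\frac1k\Big)\big(B(P_i,V)-B(P_j,V)\big).
\]
As $P_i$ dominates $P_j$ under $\succsim_i$, we have $B(P_i,p')\le B(P_j,p')$ for every probability vector $p'$. Taking $p'=P_j$ and $p'=V$ shows that the sum is non-positive. Finally, $\Pr[i,j\notin T]\ge1-\frac{2k}n\ge\frac12-\frac2n$ and $\frac{6w}{k+1}\le\frac6n$. Hence
\[
e_{ij}-\frac12\ \le\ -\frac1{4m}\Big(\frac12-\frac2n\Big)+\frac6n+\frac1{16m}\ \le\ \frac7n-\frac1{16m}\ \le\ 0.\qedhere
\]
\end{proof}

\subsection{Ordinal Efficiency}

Random serial dictatorship is Dec-EF~\cite{KSSY26} but need not be ordinally efficient~\cite{BM01}. The two properties can be combined, even with unit capacities. We use a forward and a backward round of picks on duplicated objects, a device that Caragiannis and Narang~\cite{CN22} employ for repeated matchings.

\begin{proposition}\label{prop:snake}
For every strict profile with $\sum_aq_a\ge n$, some ordinally efficient matrix has a Dec-EF $q$-decomposition into two equally likely assignments.
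\end{proposition}
\begin{proof}
Make $2q_a$ copies of each object $a$. Let the agents pick their best remaining copies in the order $1,\dots,n,n,\dots,1$, and let $2P_{ia}$ count the picks of $a$ by $i$.

Pair the two picks of each agent. Also pair up the picks of each object, leaving at most one unpaired. These two pairings form paths and even cycles, so the picks can be two-coloured with paired picks coloured differently. Each colour is an assignment that respects $q$, and the two average to $P$. Let $i<j$. Both picks of $j$ lie between the two picks of $i$. So $i$ does not envy $j$ in the colour of $i$'s first pick, and $j$ does not envy $i$ in the colour of $i$'s second pick. This gives Dec-EF.

Let $P'$ be an assignment matrix that weakly dominates $P$ for every agent. We show by induction over the picks that $P'_{ia}\ge P_{ia}$ whenever $i$ picks $a$. At that moment every $b\succ_ia$ is exhausted. By the induction hypothesis and the capacity constraint, $P'$ and $P$ agree in all these columns $b$. Dominance at $a$ then gives $P'_{ia}\ge P_{ia}$. So $P'\ge P$ entrywise, and $P'=P$.
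\end{proof}

\section{Computational Complexity}

The decomposition in Theorem~\ref{thm:main} can have exponential support. The margin $\frac1{8m^2}$ lets us replace it by a sample and then repair the marginals exactly.

\begin{theorem}\label{thm:alg}
Given a profile and a rational SD-EF matrix $P$, a Dec-EF $(q+\one)$-decomposition of $P$, written as a list of assignments with rational weights, can be computed in expected polynomial time.
\end{theorem}
\begin{proof}
We use the theorem of Jerrum, Sinclair and Vigoda~\cite{JSV04}. For a complete bipartite graph with equal sides and positive rational edge weights, it samples a perfect matching with probability proportional to the product of its weights, up to total variation error $\delta$, in time polynomial in the input length and $1/\delta$.

We may assume $q_a\le n$. Let $c=q+\one$ and $s=\sum_ac_a$. Adding $s-n$ dummy agents with unit weights turns seatings into perfect matchings, each seating in equally many ways. So seat lotteries with positive weights can be sampled in the above sense. Put $\xi=1/(72nm^3)$.

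\emph{Finding weights.} For $\theta\in\mathbb R^{N\times O}$, let $\pi^\theta$ be the seat lottery with $W_{ia}=\exp(\theta_{ia})$. Let $P^\theta$ be its matrix of marginals and $Z(\theta)$ the total weight of all seatings. The function $\Phi(\theta)=\log Z(\theta)-\langle\theta,P\rangle$ is non-negative, because $P$ is an average of matrices of seatings. Also $\Phi(0)\le n\log s$ and $\nabla\Phi=P^\theta-P$. The Hessian of $\Phi$ is the covariance matrix of a $0/1$ vector with $n$ ones, so its norm is at most $n$.

Start at $\theta=0$. In each round, draw polynomially many samples. With high probability, their empirical distribution $\hat\pi$ has marginals $\hat P$ with $\|\hat P-P^\theta\|_2\le\xi/4$, and all its envy probabilities are within $\xi$ of those of $\pi^\theta$. Stop if $\|\hat P-P\|_2\le\xi$. Otherwise subtract $(\hat P-P)/n$ from $\theta$, which lowers $\Phi$ by at least
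\[
\Big(\frac3{4n}-\frac1{2n}\Big)\|\hat P-P\|_2^2\ \ge\ \frac{\xi^2}{4n}.
\]
If all estimates are accurate, there are thus at most $4n^2\xi^{-2}\log s$ updates. We abort if this number is exceeded. The entries of $\theta$ stay polynomially bounded, so polynomially many bits represent the weights with negligible error. We choose the sample size so that all rounds are accurate with probability at least $\frac12$, and assume below that they are.

At termination $\|P^\theta-P\|_2\le2\xi$. Hence the expected vacancies under $\pi^\theta$ are at least $1-2n\xi$, and $\eta_{ij}(P^\theta)\le4m\xi$. Proposition~\ref{prop:bound}(a) gives
\[
e_{ij}(\hat\pi)\le\frac12-\frac1{8m^2}+(2n+4m+1)\xi .
\]

\emph{Repairing the marginals.} Extend $P$, $\hat P$ and the matrix of each sampled assignment by a row of vacancies, so that column $a$ sums to $c_a$. The extended versions of $\hat P$ and $P$ differ by at most $2nm\xi$ in entrywise $\ell_1$ norm. Go through the cells one at a time. If the retained part of $\hat\pi$ exceeds $P$ in a cell, remove weight from assignments that are positive in that cell until the excess disappears. Their entries in that cell are at least $1$, so the total weight removed is some $\rho\le2nm\xi$.

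The difference between $P$ and the retained part is non-negative. Its agent rows sum to $\rho$, and its extended column $a$ sums to $\rho c_a$. If $\rho>0$, its agent rows are therefore $\rho$ times a matrix that has a $c$-decomposition. Compute one and add it with weight $\rho$. The result has marginals exactly $P$, and its envy probabilities exceed those of $\hat\pi$ by at most $\rho$. Since $(2n+4m+1+2nm)\xi\le9nm\xi=\frac1{8m^2}$, it is Dec-EF.

We check the output in rational arithmetic and restart on failure. The expected number of runs is at most two.
\end{proof}

\section{Conclusion}

Ex-ante envy-freeness can always be turned into a pairwise ex-post guarantee at the threshold $1/2$, and the worst-case price is exactly one seat per object. The reason is that one expected vacancy limits the dependence between two agents to a deleted mass of at most $S(X,Y)$, and stochastic dominance absorbs any deletion of that size.

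The relaxation is mild for schools or courses. With unit capacities it is substantial, since two agents may receive the same object. For this case, the question of~\cite{KSSY26} whether the PS matrix has a Dec-EF decomposition with no spare seat is not answered here, because Proposition~\ref{prop:lower} concerns general SD-EF matrices. We also do not know whether the factor $\log m$ in Theorem~\ref{thm:hard} can be removed, or whether the algorithm of Theorem~\ref{thm:alg} can be made deterministic.

\end{document}
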